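\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PD}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kinf}{\mathcal{K}_\infty}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\eps}{\varepsilon}

\title{Input-to-state stability under the nonlinear fixed\\ dwell-time condition: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dashkovskiy and Mironchenko that an impulsive system with an ISS-Lyapunov function is input-to-state stable under the nonlinear fixed dwell-time condition. The proof selects one level of the Lyapunov function, depending on the time at which the state is estimated, and examines the last crossing of this level. It yields the transient bound and the gain at once, in closed form and uniformly in the impulse times. The state and input spaces are Banach spaces, the Lyapunov function is only continuous, and its rates need not be monotone. As in the later literature, we state explicitly a bound on the jumps which the original proof uses tacitly and without which the theorem is false.
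\end{abstract}

\section{Introduction}

Many processes evolve continuously except for abrupt changes of their state. When the instants of these changes are prescribed, the natural model is an impulsive system \cite{SaP95}. Its robustness to external inputs is usually expressed by input-to-state stability (ISS), a notion due to Sontag \cite{Son89}.

If the flow is stabilizing and the jumps are not, ISS requires a dwell-time condition, which limits the frequency of the jumps. Hespanha, Liberzon and Teel \cite{HLT08} gave such conditions for exponential ISS-Lyapunov functions. Nonlinear rates were treated by Liu, Liu and Xie \cite{LLX12} for impulsive switched systems, and by Dashkovskiy and Mironchenko \cite{DaM13} for systems in Banach spaces. The main theorem of the latter paper, \cite[Theorem~1]{DaM13}, derives ISS from the nonlinear fixed dwell-time (FDT) condition of \cite{SaP95}.

This theorem has been revisited several times. In finite dimensions, Mancilla-Aguilar and Haimovich \cite{MaH20} made the estimate uniform in the impulse times by means of scalar comparison systems. Wider classes of impulse sequences and of systems are studied in \cite{FeB19,MHF19,ABT24}. In Banach spaces, Bachmann and Ahmed \cite{BaA22} gave another route, through a time-varying Lyapunov function. They also pointed out that one hypothesis on the jumps is missing from the statement in \cite{DaM13}.

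The arguments in \cite{DaM13,MaH20,BaA22,ABT24} have two stages. First a $\KL$-function is constructed which bounds the trajectory until it reaches a set determined by the input. Then the later excursions from this set are bounded.

Our aim is to replace both stages by one short argument. Given a time $t$, we choose a level so high that the Lyapunov function cannot have stayed above it during all of $[t_0,t]$. If it is above this level at time $t$, then it got there by a jump, and by the FDT condition it has not exceeded its post-jump value since. So it is at most one jump above the level, and this is already the ISS estimate.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} contains the theorem and its proof. The hypothesis on the jumps is discussed in Section~\ref{sec:jumps}, and the earlier proofs in Section~\ref{sec:compare}. We conclude in Section~\ref{sec:end}.

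\section{Preliminaries}
\label{sec:prelim}

We work in the setting of \cite{DaM13}. Let $X$ and $U$ be Banach spaces. The inputs form the space $U_c$ of bounded, piecewise continuous, right-continuous functions $u:[t_0,\infty)\to U$, with the supremum norm. Given impulse times $T=\{t_1<t_2<\dots\}\subset[t_0,\infty)$ with $t_i\to\infty$, consider
\begin{equation}
\label{sys}
\left\{
\begin{array}{ll}
\dot x(t)=Ax(t)+f(x(t),u(t)), & t\notin T,\\[2pt]
x(t)=g(x^-(t),u^-(t)), & t\in T,\ t>t_0.
\end{array}
\right.
\end{equation}
Here $A$ generates a $C_0$-semigroup on $X$, the maps $f,g:X\times U\to X$ vanish at $(0,0)$, and the superscript $-$ denotes the left limit. For each $x_0\in X$ and $u\in U_c$ the solution $\phi(\cdot,t_0,x_0,u)$ with $x(t_0)=x_0$ is assumed to exist and to be unique. It is right-continuous, has left limits, and is continuous outside $T$. The transition map of the system without impulses is denoted by $\phi_c$.

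The class $\PD$ consists of the continuous functions $\R_+\to\R_+$ which vanish exactly at $0$. Its strictly increasing members form $\K$, and the unbounded members of $\K$ form $\Kinf$. A continuous function $\beta:\R_+^2\to\R_+$ is in $\KL$ if $\beta(\cdot,t)\in\K$ for each $t\ge0$ and $\beta(r,\cdot)$ decreases strictly to $0$ for each $r>0$.

\begin{definition}
System \eqref{sys} is \emph{ISS} for a sequence $T$ if there are $\beta\in\KL$ and $\gamma\in\Kinf$ such that
\begin{equation}
\label{iss}
\|\phi(t,t_0,x_0,u)\|_X\le\beta(\|x_0\|_X,t-t_0)+\gamma(\|u\|_{U_c})
\end{equation}
for all $x_0\in X$, $u\in U_c$ and $t\ge t_0$. It is \emph{globally stable (GS)} if this holds with a $\Kinf$-function of $\|x_0\|_X$ in place of the first summand. Either property is \emph{uniform} over a class of sequences if the same functions serve for the whole class.
\end{definition}

For $\theta>0$ let $S_\theta$ be the class of sequences with $t_{i+1}-t_i\ge\theta$ for all $i\ge1$. Let $N(t,s)$ be the number of impulse times in $(s,t]$. For $T\in S_\theta$ and $t\ge s$ we have
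\begin{equation}
\label{count}
N(t,s)\le 1+\frac{t-s}{\theta},\qquad\text{and}\qquad N(t,s)\le\frac{t-s}{\theta}\quad\text{if } s\in T.
\end{equation}

We write $D^+$ for the upper right Dini derivative. The only outside result we use is the following fact of calculus \cite[Appendix~I]{RHL77}: a continuous function $w:[a,b)\to\R$ with $D^+w\le0$ at every point is nonincreasing.

\section{Lyapunov ISS theorem for an impulsive system}
\label{sec:main}

We recall the Lyapunov functions of \cite{DaM13} in the case of a stabilizing flow.

\begin{definition}
\label{def:lf}
A continuous function $V:X\to\R_+$ is an \emph{ISS-Lyapunov function} for \eqref{sys} with rates $\varphi,\alpha\in\PD$ if there are $\psi_1,\psi_2,\chi\in\Kinf$ such that
\begin{equation}
\label{sandwich}
\psi_1(\|x\|_X)\le V(x)\le\psi_2(\|x\|_X)
\end{equation}
and
\begin{equation}
\label{lf}
V(x)\ge\chi(\|\xi\|_U)\quad\Rightarrow\quad
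\left\{
\begin{array}{l}
\dot V_u(x)\le-\varphi(V(x)),\\[2pt]
V(g(x,\xi))\le\alpha(V(x))
\end{array}
\right.
\end{equation}
for all $x\in X$, $\xi\in U$ and all inputs $u$ with $u(0)=\xi$. Here
\[
\dot V_u(x):=\limsup_{h\to+0}\frac1h\bigl(V(\phi_c(h,0,x,u))-V(x)\bigr).
\]
\end{definition}

The flow is time-invariant, so along a solution of \eqref{sys} the function $y=V(x(\cdot))$ satisfies $D^+y(\tau)=\dot V_{u(\tau+\cdot)}(x(\tau))$ for all $\tau\ge t_0$.

For the jumps not covered by \eqref{lf} we require, as in \cite[Assumption~1]{MaH20} and \cite[Definition~2]{BaA22}, that for some $\eta\in\Kinf$
\begin{equation}
\label{small}
V(x)<\chi(\|\xi\|_U)\quad\Rightarrow\quad V(g(x,\xi))\le\eta(\|\xi\|_U).
\end{equation}

\begin{remark}
Condition \eqref{small} is not printed in \cite[Theorem~1]{DaM13}. The proof there uses it when it asserts that a jump from the sublevel set $I_1$ lands in the sublevel set $I_2$. In Section~\ref{sec:jumps} we show that the statement is false without \eqref{small}, and that \eqref{small} holds automatically if $g$ is bounded on bounded sets and continuous at the origin.
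\end{remark}

\begin{theorem}
\label{thm:iss}
Let $V$ be an ISS-Lyapunov function for \eqref{sys} with rates $\varphi,\alpha\in\PD$, satisfying \eqref{small}. Suppose that for some $\theta,\delta>0$
\begin{equation}
\label{fdt}
\int_a^{\alpha(a)}\frac{dv}{\varphi(v)}\le\theta-\delta\qquad\text{for all } a>0.
\end{equation}
Then \eqref{sys} is ISS for every $T\in S_\theta$, and moreover uniformly over $S_\theta$.
\end{theorem}

\begin{proof}
Decreasing $\delta$ if necessary, assume $\delta\le\theta$. For $r>0$ put
\[
F(r):=\int_1^r\frac{dv}{\varphi(v)},\qquad
\mu(r):=re^{F(r)},\qquad
\rho(r):=r+\max_{[0,r]}\alpha+\eta(\chi^{-1}(r)),
\]
and let $\mu(0)=\rho(0)=0$. Then $\rho\in\Kinf$, and $\mu\in\Kinf$ because $F$ is continuous and increasing. By \eqref{lf} and \eqref{small},
\begin{equation}
\label{onejump}
V(x)\le r\ \text{ and }\ \chi(\|\xi\|_U)\le r\quad\Rightarrow\quad V(g(x,\xi))\le\rho(r).
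\end{equation}

Fix $T\in S_\theta$, $x_0\in X$, $u\in U_c$ and $t\ge t_0$, and write $y:=V(\phi(\cdot,t_0,x_0,u))$. We claim that $y(t)\le\rho(\ell)$ for every level
\begin{equation}
\label{level}
\ell>\max\Bigl\{\mu^{-1}\bigl(e^{\theta-\delta(t-t_0)/\theta}\mu(y(t_0))\bigr),\ \chi(\|u\|_{U_c})\Bigr\}.
\end{equation}
This is clear if $y(t)<\ell$. Otherwise let $s$ be the smallest time in $[t_0,t]$ such that $y\ge\ell$ on $[s,t]$. It exists because $y$ is right-continuous.

Wherever $y>\chi(\|u\|_{U_c})$, condition \eqref{lf} gives $D^+(F\circ y)=D^+y/\varphi(y)\le-1$. So on $[s,t]$ the function $F\circ y$ falls at least at unit rate between impulses. At an impulse time $\tau\in(s,t]$ we have $y^-(\tau)\ge\ell$, hence $y(\tau)\le\alpha(y^-(\tau))$, and by \eqref{fdt} the function $F\circ y$ rises by at most $\theta-\delta$. Therefore
\begin{equation}
\label{balance}
F(y(t))\le F(y(s))-(t-s)+(\theta-\delta)N(t,s).
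\end{equation}

Suppose that $s=t_0$. Then $\ell\le y(t_0)$, and \eqref{balance} and \eqref{count} give
\[
F(\ell)\le F(y(t))\le F(y(t_0))+\theta-\delta(t-t_0)/\theta .
\]
Thus $\mu(\ell)=\ell e^{F(\ell)}\le e^{\theta-\delta(t-t_0)/\theta}\mu(y(t_0))$, which contradicts \eqref{level}.

Hence $s>t_0$. By minimality of $s$, we have $y<\ell$ at times arbitrarily close to $s$ on its left, so $y^-(s)\le\ell$. Moreover $s\in T$. Indeed, otherwise $y$ would be continuous and larger than $\chi(\|u\|_{U_c})$ near $s$, hence decreasing there, and so $y\ge y(s)\ge\ell$ just before $s$. Consequently $N(t,s)\le(t-s)/\theta$, and \eqref{balance} and \eqref{onejump} yield
\[
y(t)\le y(s)\le\rho(\ell),
\]
as claimed.

Let $\ell$ decrease to the right-hand side of \eqref{level}. By \eqref{sandwich} we obtain \eqref{iss} with
\begin{equation}
\label{explicit}
\beta(r,t):=\psi_1^{-1}\circ\rho\circ\mu^{-1}\bigl(e^{\theta-\delta t/\theta}\mu(\psi_2(r))\bigr),
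\qquad
\gamma:=\psi_1^{-1}\circ\rho\circ\chi .
\end{equation}
Since $\psi_1,\psi_2,\chi,\mu,\rho\in\Kinf$ and $\delta>0$, we have $\beta\in\KL$ and $\gamma\in\Kinf$. Neither function depends on $T$.
\end{proof}

\begin{remark}
The function $e^F$ need not be of class $\Kinf$, because $F$ may be bounded below or above. The factor $r$ in $\mu$ corrects both ends. It costs nothing in the dwell time, since $\mu$ is used only to compare $\ell$ with the value $y(t_0)\ge\ell$, and is never propagated across a jump.
\end{remark}

In the following example $F$ is bounded on both sides.

\begin{example}
Let $X=U=\R$ and $p(r):=\sqrt r\,(1+r)$. Consider the flow $\dot x=-\operatorname{sgn}(x)p(|x|)+u$ together with any continuous jump map $g$ with $g(0,0)=0$. For $\eps\in(0,1)$ the function $V(x)=|x|$ satisfies Definition~\ref{def:lf} with
\[
\chi(r)=p^{-1}(r/\eps),\qquad \varphi=(1-\eps)p,\qquad
\alpha(r)=r+\max_{|x|\le r,\ |\xi|\le\eps p(r)}|g(x,\xi)|,
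\]
and \eqref{small} holds with $\eta=\alpha\circ\chi$. We have $\int_0^\infty dv/\varphi(v)=\pi/(1-\eps)$. Taking $\eps$ small, we see that the system is uniformly ISS over $S_\theta$ for every $\theta>\pi$.
\end{example}

The limiting case $\delta=0$, which is \cite[Theorem~2]{DaM13}, needs no further argument.

\begin{theorem}
If the hypotheses of Theorem~\ref{thm:iss} hold with $\delta=0$, then \eqref{sys} is uniformly GS over $S_\theta$.
\end{theorem}

\begin{proof}
The derivation of \eqref{iss} with the functions \eqref{explicit} did not use $\delta>0$. For $\delta=0$ the function $\beta$ is independent of $t$ and of class $\Kinf$ in $r$.
\end{proof}

\subsection{The condition on jumps from small states}
\label{sec:jumps}

This subsection is not needed for the proofs above. It explains the role of \eqref{small}. The need for this condition was noted in \cite[Remark~1]{BaA22}, and the analogous issue in discrete time is treated in \cite{GrK14}. Here is an explicit counterexample to the statement without it.

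\begin{example}
Let $X=U=\R$ and $\dot x=-x$. Put $g(x,\xi)=1$ if $|x|<|\xi|$, and $g(x,\xi)=0$ otherwise. Then $V(x)=|x|$ satisfies Definition~\ref{def:lf} with $\chi=\varphi=\alpha=\mathrm{id}$, and \eqref{fdt} holds whenever $0<\delta\le\theta$. Take any $T\in S_\theta$ with $t_1>t_0$. For $x_0=0$ and $u\equiv\eps>0$ we get $x(t_1)=1$. So \eqref{iss} would force $\gamma(\eps)\ge1$ for all $\eps>0$, and the system is not ISS.
\end{example}

In fact \eqref{small} is a mild regularity property of $g$ and places no restriction on $V$.

\begin{proposition}
Let $V$ be an ISS-Lyapunov function for \eqref{sys}.
\begin{enumerate}
\item[(i)] Condition \eqref{small} holds if and only if $g$ is bounded on bounded sets and continuous at $(0,0)$.
\item[(ii)] If $g$ is continuous in its first argument and \eqref{sys} is uniformly ISS over some $S_\theta$, then \eqref{small} holds.
\end{enumerate}
\end{proposition}

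\begin{proof}
(i) Condition \eqref{small} implies \eqref{onejump}, and hence
\[
\psi_1(\|g(x,\xi)\|_X)\le\rho\bigl(\max\{\psi_2(\|x\|_X),\chi(\|\xi\|_U)\}\bigr).
\]
This gives both properties of $g$. Conversely, these properties and \eqref{sandwich} show that the nondecreasing function
\[
\omega(r):=\sup\{V(g(x,\xi)):\ V(x)\le\chi(r),\ \|\xi\|_U\le r\}
\]
is finite and tends to $0$ as $r\to0$. Then \eqref{small} holds with its $\Kinf$-majorant $\eta(r):=r+\int_1^2\omega(vr)\,dv$.

(ii) Apply \eqref{iss} at the time $t_1>t_0$, with initial state $x$ and $u\equiv\xi$:
\[
\|g(\phi_c(t_1,t_0,x,u),\xi)\|_X\le\beta(\|x\|_X,0)+\gamma(\|\xi\|_U).
\]
The class $S_\theta$ allows $t_1\to t_0$, so the same bound holds for $\|g(x,\xi)\|_X$. Now use (i).
\end{proof}

\subsection{Relation to earlier proofs}
\label{sec:compare}

Several ingredients of our proof are known. The function $F$ is inherent in the FDT condition \cite{SaP95,DaM13}, and inequalities of the type \eqref{balance} appear in \cite{HLT08} for linear rates and in \cite{ABT24} for nonlinear ones. The last visit to the level given by the input is used in \cite[Theorem~3.1]{MaH20} to obtain the gain. Rescaling by the exponential of an integral such as $F$ goes back to \cite{PrW96} and is applied to dwell times in \cite{ZhT19}. Passing from $F(r)$ to $F(r)+\ln r$ is a variant of the device in \cite[Lemma~4.4]{LSW96}, where the rate is decreased to make the integral diverge. Uniformity over $S_\theta$, which \cite{DaM13} left unproved, was obtained in finite dimensions in \cite{MaH20}.

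Our contribution is the choice \eqref{level} of a level which contains the transient term as well as the input. With it, the one case to be estimated starts at an impulse time, where \eqref{balance} gives $y(t)\le y(s)$ directly. The following steps of the earlier proofs are then not needed.

\begin{itemize}
\item In \cite{DaM13} a recursion for $y(t_i)$ is iterated through $F^{-1}$ as long as it stays in the range of $F$. The resulting bound is interpolated between the impulses, shown by contradiction to tend to zero, and regularized twice to give a $\KL$-function. Inputs are then handled with two sublevel sets.

\item In \cite{MaH20} a reduction theorem, with separate arguments before and after the first visit to the input level, leads to a scalar impulsive inclusion. A $\KL$-estimate for this inclusion must then be proved.

\item In \cite[Theorems~1 and~4]{BaA22} a time-varying Lyapunov function is built as the maximum of a truncated expression in $F^{-1}$ and an auxiliary rescaling of $V$. Its properties are verified, and a direct Lyapunov theorem is applied. The proof of that theorem has the two stages described in the introduction and distinguishes whether $F$ is bounded below.

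\item In \cite{ABT24}, which covers more general systems, the analogue of \eqref{balance} is followed by the same case distinction, a separate bound for short times, and an argument with three sublevel sets.
\end{itemize}

The proof of Theorem~\ref{thm:iss} never inverts $F$. Since $\ell>0$, it also needs no special treatment of the zero input or of trajectories which reach the origin in finite time.

\section{Concluding remarks}
\label{sec:end}

The fixed dwell-time theorem follows from the single inequality \eqref{balance}, applied from the last crossing of the level \eqref{level}. The same computation gives uniformity over $S_\theta$, the formulas \eqref{explicit}, and global stability for $\delta=0$.

The argument uses only the scalar inequalities satisfied by $V$ along a trajectory. It therefore applies unchanged to time-varying systems and to systems with nonunique solutions, whenever these inequalities hold along every solution.

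\end{document}
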